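\documentclass[a4paper,12pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\BO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\ord}{ord}

\title{Hypergeometric approximants, values of $E$-functions and Euler's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the numbers that can be approximated faster than geometrically by quotients of terminating hypergeometric sums, a class that contains the approximants coming from the multiple orthogonal polynomials associated with the exponential integral. These numbers are exactly the quotients of values at $1$ of $E$-functions with rational coefficients, so each of them is rational or transcendental. As a consequence, such sums can give an irrationality proof in the style of Ap\'ery only for a quotient of values of $E$-functions or of $G$-functions. For polynomial families in this class that approximate $\gamma+\ln x$ or $e^xE_{\nu+1}(x)$, we show unconditionally that the method fails at all but finitely many rational $x$. The proofs rest on the fact that the factorial rate of decay of a solution of the underlying recurrence equals the rate at which its order at the origin grows.
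\end{abstract}

\section{Introduction}

A real number $\xi$ is irrational if there are integers $p_n,q_n$ for which $q_n\xi-p_n$ is non-zero and tends to $0$. How close a sequence of approximants comes to this goal is measured by its quality
$$\tau(n)=-\frac{\ln|\xi-p_n/q_n|}{\ln|q_n|},$$
which has to exceed $1$. In Ap\'ery's proof \cite{Apery} for $\zeta(3)$, the numbers $p_n$ and $q_n$ are terminating hypergeometric sums multiplied by a common denominator. Multiple orthogonal polynomials are a rich source of such sums.
\medbreak

Much effort has gone into finding similar sums for Euler's constant $\gamma$ and the Gompertz constant $\delta=eE_1(1)$, where $E_\nu(x)=\int_1^\infty t^{-\nu}e^{-xt}dt$. The approximants of Aptekarev and his collaborators \cite{Apt} have a quality of order $n^{-1/2}/\ln n$. Those of Rivoal \cite{Riv}, see also \cite{HP}, reach $n^{-1/3}/\ln n$. Van Assche and Wolfs \cite{VAW} introduced mixed type multiple orthogonal polynomials for the weights $(e^{-x},E_{\nu+1}(x))$ and $(x^\alpha,x^\beta)$ because of their similarity to Ap\'ery's construction. In \cite{WVA} they derived from them approximants of $\gamma+\ln x$ with denominators
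\begin{equation}\label{WVA}
\sum_{m=0}^n\binom nm^2\binom{n+m}{m}\frac{x^m}{m!},
\end{equation}
and dual approximants of $e^xE_1(x)$, both with a quality of order $n^{-1/4}/\ln n$. Kalisch et al.\ \cite{Kalisch} recently found an infinite family of recurrences for $\gamma$ and observed numerically that the quality again tends to $0$. The question behind all of this work is whether more weights, more summations or better parameters could eventually succeed.
\medbreak

We will study this question for all terminating hypergeometric sums at once, with any number of summation indices and with harmonic numbers allowed. If the factorials in the summand are balanced, the generating functions are $G$-functions \cite{Gar}. Fischler and Rivoal \cite{FR} proved that the limit then lies in the field $\G$ of quotients of values at algebraic points of (analytically continued) $G$-functions, and in \cite[\S7.1]{FR} they raised the problem of finding an analogue for $E$-functions. The sums for $\gamma$ and $\delta$ are not balanced, as the factor $1/m!$ in \eqref{WVA} shows. Limits of some sequences of this kind were investigated in \cite{FRE}, but we know of no earlier result that restricts the speed of convergence for the whole class. Unbalanced sums can converge very fast, as they do for $e$, and they do reach $\gamma$.
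\medbreak

Let $\E$ be the field of quotients $F_1(1)/F_2(1)$, where $F_1,F_2$ are $E$-functions with rational coefficients. We will prove the following.
\begin{itemize}
\item A number is the limit of quotients of hypergeometric sums that converge faster than geometrically if and only if it lies in $\E$ (Theorem \ref{limit}). This is a special case of a result on linear forms in any number of variables (Theorem \ref{main}).
\item If the limit is in neither $\E$ nor $\G$, then, after clearing denominators, the linear forms are factorially large and $\tau(n)=\BO(1/\ln n)$ along a sequence of $n$ with bounded gaps (Theorem \ref{apery}).
\item For polynomial families like \eqref{WVA} that approximate $\gamma+\ln x$ or $e^xE_{\nu+1}(x)$, the same failure occurs on a set of $n$ of positive lower density, at all but finitely many rational $x$ (Theorem \ref{family} and Corollary \ref{euler}).
\end{itemize}
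We do not prove that $\gamma$ or $\delta$ is irrational; see \cite{FB} for the current status of $\gamma$. The second result applies to these two numbers provided that they lie outside $\E\cup\G$, which is expected but unproved. The third result needs no such assumption.
\medbreak

In Section 2, we attach to a hypergeometric sum a sequence of polynomials in an extra variable $x$ and derive a differential equation and recurrence relations for it. In Section 3, we show that the behavior of their solutions as $n\to\infty$ is determined by their behavior as $x\to0$, where they are given by $E$-functions. Section 4 contains the applications to rational approximation.

\section{Families of Laguerre type}

Throughout, $C$ and $c$ in estimates denote positive constants that do not depend on $n$. We write $\partial=d/dx$, $\theta=x\partial$, $\theta_z=z\partial_z$ and $\theta_t=t\partial_t$.

\subsection{Hypergeometric sums}

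A power series is called D-finite if its partial derivatives span a finite-dimensional space over the rational functions. A D-finite series with algebraic coefficients is a $G$-function if the conjugates and a common denominator of its coefficients of total degree at most $n$ are bounded by $C^{n+1}$. The series $\sum a_mx^m/m!$ is an $E$-function if $\sum a_mt^m$ is a $G$-function.

\begin{defi}\label{def}
A sequence of polynomials
$$A_n(x)=\sum_{m\ge0}g(n,m)\frac{x^m}{m!}$$
is a \emph{family of Laguerre type} if $g:\Z^2\to\Q$ vanishes unless $n\geq0$ and $0\le m\le C(n+1)$, and if $G(z,t)=\sum g(n,m)z^nt^m$ is a $G$-function.
\end{defi}

The polynomials \eqref{WVA} and their numerators are of this form. By a \emph{hypergeometric sum} we mean a rational linear combination of sequences
$$a_n=\sum_{\vec k}\prod_{j=1}^J f_j(\ell_j(n,\vec k)).$$
Here the $\ell_j$ are affine forms with integer coefficients, and the sum is over the $\vec k\in\Z_{\ge0}^d$ with all $\ell_j\ge0$, which is assumed to force $|\vec k|\le C(n+1)$. Each $f_j(l)$ is either $l!^{e_j}\lambda_j^l$ with $e_j\in\Z$ and $\lambda_j\in\Q$, or a harmonic number $\sum_{i=1}^l i^{-w_j}$ with $w_j\in\Z_{\ge1}$, in which case we put $e_j=0$.

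\begin{prop}\label{sums}
Let $a_n$ be a hypergeometric sum. For every sufficiently large integer $e$ there is a family of Laguerre type with $a_n=(en+e)!\,A_n(1)$.
\end{prop}
\begin{proof}
It suffices to treat one sum. Put $m(n,\vec k)=en+e-\sum_je_j\ell_j(n,\vec k)$, which is non-negative on the range of summation if $e$ is large. Let $g(n,m)$ be $m!/(en+e)!$ times the sum of the terms with $m(n,\vec k)=m$. Then $a_n=(en+e)!A_n(1)$.

In each term of $g(n,m)$, the arguments of the factorials in the numerator and in the denominator have the same sum $N\le C(n+1)$. The factorials therefore form a quotient of two multinomial coefficients with a bounded number of parts. These are at most $C^{N}$ and divide a fixed power of $\operatorname{lcm}(1,\dots,N)$, which gives the required bounds.

By \cite{Lip}, D-finiteness is preserved by products, by Hadamard products, by restriction of the indices to a rational polyhedron, and by setting variables equal to $1$ when all sums involved are finite. The series $G$ is obtained from D-finite series in one variable by these operations.
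\end{proof}

Every quotient of two hypergeometric sums is thus of the form $P_n(1)/Q_n(1)$ with $P$ and $Q$ of Laguerre type.

\subsection{Differential equation}

From now on, $A=(A^{(1)},\dots,A^{(k)})$ is a vector of families of Laguerre type, so that $g$ and $G$ are vectors too. We assume that $A_n\ne0$ for infinitely many $n$.

We will need the following results. A differential module over $\Q(t)$ or $\Q(z,t)$ is a $G$-module if it has finite size (Galochkin's condition), and an operator is a $G$-operator if it defines a $G$-module.
\begin{itemize}
\item[(T1)] The differential module generated by a $G$-function is a $G$-module. This is due to the Chudnovskys in one variable and to Di Vizio \cite{DV} in several variables.
\item[(T2)] Submodules, quotients and extensions of $G$-modules are $G$-modules, and $G$-modules have regular singularities, see \cite[Chapter IV]{AndreBook} and \cite{Katz}.
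\item[(T3)] The relative de Rham cohomology of a $G$-module along a smooth morphism is, at the generic point of the base, a $G$-module \cite{AB}.
\item[(T4)] The substitution $u\mapsto\partial$, $\partial_u\mapsto-x$ turns a $G$-operator in $\Q[u,\partial_u]$ into a so-called $E$-operator. Its solutions are linear combinations of functions $x^\mu(\ln x)^lF(x)$, with $\mu\in\Q$ and $F$ an $E$-function \cite[Theorem 4.3]{Andre}.
\item[(T5)] Regular holonomic modules are stable under taking submodules and direct images \cite[Chapter 6]{HTT}. The de Rham cohomology of a regular connection on a curve has Euler characteristic equal to the rank times the Euler characteristic of the curve \cite[II.6.21]{Del}.
\end{itemize}

By (T1) and (T2), the $\Q(z,t)$-span of the derivatives of $G$ in $\Q(t)((z))^k$ is a $G$-module. We fix a basis of it and a non-zero polynomial $\Delta\in zt\,\Q[z,t]$ such that the span $M_0$ of this basis over $\Q[z,t,1/\Delta]$ contains $G$ and is stable under $\partial_z$ and $\partial_t$.

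\begin{lem}\label{ode}
There are $a_0,\dots,a_I\in\Q[n,m]$, with $a_0a_I\ne0$, such that
\begin{equation}\label{vertical}
\sum_{i=0}^Ia_i(n,m)g(n,m+i)=0,\quad (n,m)\in\Z^2.
\end{equation}
The operator $L(n)=\sum_ia_i(n,\theta)\partial^i$ annihilates $A_n$, its leading coefficient is a polynomial in $n$ times a power of $x$, and it is an $E$-operator for every large integer $n$.
\end{lem}
\begin{proof}
Let $M=\Q(t)\otimes_{\Q[t]}M_0$, and regard it as a $\Q(t)[X]$-module on which $X$ acts as $\theta_z$. For $\lambda$ in any extension of $\Q(t)$, the operator $\theta_z-\lambda$ computes the cohomology of the regular connection $z^{-\lambda}M$. By (T5), the number
$$\chi=\dim\operatorname{coker}(\theta_z-\lambda)-\dim\ker(\theta_z-\lambda)$$
does not depend on $\lambda$. For transcendental $\lambda$, the kernel is zero and the cokernel is $\Q(t,X)\otimes_{\Q(t)[X]}M$. Hence $M$ has rank $\chi$ over $\Q(t)[X]$.

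Consequently there is a non-zero operator $T(X)\in\Q[X,t,\partial_t]$ with $T(\theta_z)G=0$. We take one of minimal order in $\partial_t$ and write, after multiplication by a power of $t$,
$$T(X)=\sum_{i=0}^Ia_i(X,\theta_t)t^{-i},\qquad a_0a_I\ne0.$$
The coefficient of $z^nt^m$ in $T(\theta_z)G$ gives \eqref{vertical}, and hence $L(n)A_n=0$.

We now show that $T(n)$ is a $G$-operator for every integer $n$ at which the leading coefficient of $T$ does not vanish. Let $O$ be the localization of $\Q(t)[X]$ at the prime $\pi=X-n$, and let $\overline M$ be the quotient of $O\otimes M$ by its torsion submodule $M_{\rm tor}$. Multiplication by $z^{-n-1}$ identifies $M/\pi M$ with $M/\partial_zM$, which is a $G$-module by (T3). So is its quotient $\overline M/\pi\overline M$. Every finitely generated submodule of $M_{\rm tor}$ has finite length, so $\dim M_{\rm tor}/\pi M_{\rm tor}\le\dim\ker\pi$. It follows that
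$$\dim\overline M/\pi\overline M\ge\chi .$$
Since $\overline M$ is torsion-free of rank $\chi$, any $\chi$ elements that are independent modulo $\pi$ form a basis of it. In particular, $\overline M$ is free.

Let $M'$ be the $O$-span of the $\partial_t^jG$ in $\overline M$ and let $M''=\overline M\cap M'[1/\pi]$. By the minimality of $T$, the differential module of $T(n)$ is $M'/\pi M'$. For large $j$, it is a subquotient of $M''/\pi^jM''$, which is a successive extension of copies of $M''/\pi M''\subset\overline M/\pi\overline M$. By (T2), $T(n)$ is a $G$-operator.

The transformation $f(t)\mapsto f(1/u)/u$ turns $T(n)$ into the $G$-operator $\sum_ia_i(n,-\partial_uu)u^i$, and the substitution in (T4) turns this into $L(n)$. Finally, regularity of $T(n)$ at $t=0$ for all large $n$ means that $\deg_ma_i\le\deg_ma_I$ for all $i$. The highest derivative in $L(n)$ therefore occurs only in $a_I(n,\theta)\partial^I$, and its coefficient has the stated form.
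\end{proof}

\subsection{Recurrence relations}

We will need two kinds of recurrence relations. The first one describes $g$ along a line $m=sn+c$.

\begin{lem}\label{line}
Let $s=b/a$, with $a,b$ coprime positive integers, and let $c\in\Q$. There are polynomials $p_0,\dots,p_J$, with $p_0\ne0$ and $\deg p_0=\deg p_J\ge\deg p_i$, finitely many polynomials $q_{j,l}$, and an integer $h\geq 0$ such that
\begin{equation}\label{slanted}
\sum_{i=0}^Jp_i(n)\partial^{h+bi}A_{n+ai}=(\theta+h-sn-c)\sum_{j\in\Z,\;l\geq-h}q_{j,l}(n,\theta+h)\partial^{h+l}A_{n+j}.
\end{equation}
\end{lem}
\begin{proof}
Let $\mathcal D$ be the ring generated by $\Q$, $z^{\pm1}$, $t^{\pm1}$, $\theta_z$ and $\theta_t$. By (T2) and (T5), $M_0$ and its submodule $\mathcal DG$ are regular holonomic $\mathcal D$-modules. The vector field $\theta_t-s\theta_z$ is tangent to the fibers of $w=z^at^b$. Hence
$$\mathcal DG/(\theta_t-s\theta_z-c)\mathcal DG$$
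is the top cohomology of the direct image under $w$ of $t^{-c}\mathcal DG$, and it is a regular holonomic module in the variable $w$. On it, $\theta_z$ acts as $aw\partial_w$ plus a constant.

The class of $G$ is therefore annihilated by a non-zero operator $\sum_{i=0}^Jp_i(\theta_z)w^{-i}$, with $p_0p_J\ne0$, that is regular singular at $w=0$ and $w=\infty$. By Fuchs' criterion this is the condition on the degrees. Comparing coefficients, we find for all $(n,m)\in\Z^2$ that
$$\sum_ip_i(n)g(n+ai,m+bi)=(m-sn-c)\sum_{j,l}q_{j,l}(n,m)g(n+j,m+l).$$
Now replace $m$ by $m+h$ with $h$ large, multiply by $x^m/m!$ and sum over $m\ge0$.
\end{proof}

The second kind is a first order system in $n$ that is compatible with differentiation. Let $S$ be the shift $n\mapsto n+1$ and put $\cR=\Q(n)[x,1/x]$. We identify sequences that agree for all large $n$, and we denote by $\cM$ the $\cR$-module generated by all $S^j\partial^iA$ with $i,j\ge0$.

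\begin{prop}\label{system}
The module $\cM$ is free of finite rank $r$. If $\vec e$ is a basis, written as a column, then $\partial\vec e=\Omega\vec e$ and $S\vec e=B\vec e$, where $\Omega$, $B$ and $B^{-1}$ have entries in $\cR$.
\end{prop}
\begin{proof}
The module is torsion-free. The series $\sum_nA_n(x)z^n$ is the Hadamard product of $G(z,x)$ and $e^x/(1-z)$, so it is D-finite and $A$ satisfies a recurrence over $\Q(n,x)$. Together with Lemma \ref{ode} this shows that $\cM$ has finite rank. By the form of the leading coefficient of $L(n)$, the submodule generated by the $S^j\partial^iA$ with $j\le J$ is finitely generated for every $J$.

Two finitely generated $\partial$-stable modules $\cM'\subset\cM''$ of the same rank are equal. Indeed, the annihilator of $\cM''/\cM'$ is a non-zero $\partial$-stable ideal of $\cR$, and $\cR$ is the only such ideal. It follows that $\cM$ is finitely generated, hence free, and that $S\cM$ generates $\cM$.
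\end{proof}

Since $\det B$ is a unit of $\cR$, and since $S$ and $\partial$ commute, we have
\begin{equation}\label{compat}
\det B(n,x)=\beta(n)x^\kappa,\qquad \partial B(n,x)+B(n,x)\Omega(n,x)=\Omega(n+1,x)B(n,x),
\end{equation}
with $\beta\in\Q(n)\setminus\{0\}$ and $\kappa\in\Z$. Fix a large $n_0$, which may be increased later. Let $\cS$ be the space of sequences $Y=(Y_n)_{n\ge n_0}$ of holomorphic vector functions on the Riemann surface of the logarithm such that
\begin{equation}\label{joint}
\partial Y_n=\Omega(n,x)Y_n,\qquad Y_{n+1}=B(n,x)Y_n.
\end{equation}
By \eqref{compat}, $\dim\cS=r$. Write $A=\ell\vec e$, with $\ell$ a row over $\cR$, and associate to $Y\in\cS$ the scalar sequence $y=\ell Y$. The construction has three immediate consequences.
\begin{itemize}
\item[(S1)] Every operator $\sum f_{i,j}S^j\partial^i$, with $f_{i,j}\in\cR$, that annihilates $A$ also annihilates $y$ for large $n$.
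\item[(S2)] The entries of $Y$ are obtained from $y$ by fixed operators of the form $\sum f_{i,j}S^j\partial^i$, with $f_{i,j}\in\cR$.
\item[(S3)] There are $Y^{(1)},\dots,Y^{(k)}\in\cS$, with entries in $\Q[x,1/x]$, such that $\ell Y^{(i)}=A^{(i)}$.
\end{itemize}

\section{Asymptotic behavior of the solutions}

We will define two filtrations on $\cS$, one by the decay as $n\to\infty$ and one by the order at $x=0$, and prove that they coincide. For a decreasing filtration indexed by $\R$ on a finite-dimensional space, we call the sum of the indices at which it jumps, counted with multiplicity, its \emph{total}. If one filtration is contained in another, its total is not larger, and equality of the totals forces equality of the filtrations. A basis is \emph{adapted} if it contains a basis of every step.

\subsection{Growth in $n$}

The \emph{exponent} $\sigma(u)$ of a sequence $u$ is the supremum of the $\sigma\in\R$ for which
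\begin{equation}\label{bound}
u_n=\BO(C^nn!^{-\sigma})
\end{equation}
holds with some $C$. The next lemma is a version of the classical Perron--Kreuser theorem. We include a proof because we need the dependence on a parameter.

\begin{lem}\label{PK}
Let $B\in GL_r(\C(n))$. Every non-zero solution of $u_{n+1}=B(n)u_n$ has a rational exponent, and
$$C^{-n}\le n!^{\sigma(u)}\|u_n\|\le C^n$$
for large $n$. The filtration by the exponent has total $-\deg\det B$.

If $B\in GL_r(\Q(n,x))$, then for $x$ outside a finite set $\Sigma$ the solutions with exponent at least $\sigma$ locally have a basis that is holomorphic in $x$ and satisfies \eqref{bound} uniformly.
\end{lem}
\begin{proof}
A rational change of basis affects neither the exponents nor $\deg\det B$. By the cyclic vector lemma \cite[Theorem B.2]{HS}, we may thus consider a scalar recurrence $\sum_{i=0}^rb_i(n)u_{n+i}=0$ with $b_0b_r\ne0$. Let $d_i=\deg_nb_i$, and let $j=j(\sigma)$ be the largest index at which $d_i-\sigma i$ is maximal. After the substitution $u_n=\rho^nn!^{-\sigma}v_n$ with any large $\rho$, the recurrence reads
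$$v_{n+j}=\sum_{i\ne j}\varepsilon_i(n)v_{n+i},\qquad\sum_{i\ne j}|\varepsilon_i(n)|\le\frac12,\qquad n\ge n_1,$$
for some $n_1$. By the contraction principle, there is exactly one bounded solution with prescribed $v_{n_1},\dots,v_{n_1+j-1}$. The solutions that satisfy \eqref{bound} therefore form a space of dimension $j(\sigma)$.

The function $j$ is left-continuous and decreases from $r$ to $0$. If it drops from $j$ to $j'$ at $\sigma$, then $\sigma(j-j')=d_j-d_{j'}$. Hence the exponents are rational, the supremum in their definition is attained, and the total is $d_r-d_0=-\deg\det B$. The determinant of an adapted basis of solutions is at least $C^{-n}n!^{\deg\det B}$ in absolute value. Every non-zero solution belongs to such a basis, so the lower bound follows from Hadamard's inequality.

In the presence of $x$, let $\Sigma$ contain the zeros of the leading coefficients in $n$ of all numerators and denominators that occur. The estimates are then locally uniform outside $\Sigma$, and the fixed point is holomorphic in $x$.
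\end{proof}

A single coordinate of a solution can be smaller than the solution itself. This is accounted for as follows.

\begin{lem}\label{strict}
Let $B\in GL_r(\C(n))$, let $\ell$ be a row over $\C(n)$ and let $u$ be a solution. Then $\sigma(\ell u)\ge\sigma$ if and only if $u=u'+u''$ with solutions such that $\sigma(u')\ge\sigma$ and $\ell u''=0$ for large $n$. If $v=\ell u$ is not eventually zero, then
\begin{equation}\label{window}
C^{-n}\le n!^{\sigma(v)}\max_{0\le i<r}|v_{n+i}|\le C^n
\end{equation}
for all large $n$.
\end{lem}
\begin{proof}
Put $\ell_0=\ell$ and $\ell_{j+1}(n)=\ell_j(n+1)B(n)$, so that $\ell_j(n)u_n=v_{n+j}$. Let $r'$ be the first index for which $\ell_{r'}$ depends linearly on the previous rows, and complete $\ell_0,\dots,\ell_{r'-1}$ to a basis. In this basis $B$ is block triangular. One diagonal block governs the vectors $(v_n,\dots,v_{n+r'-1})$, and the other governs the solutions with $v=0$.

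By Lemma \ref{PK}, the total for $B$ is the sum of the totals for the two blocks. The image of the filtration under $u\mapsto v$ therefore has the same total as the filtration by $\sigma(v)$, in which it is contained. Hence the two are equal. Lemma \ref{PK} for the first block gives \eqref{window}.
\end{proof}

We now return to the system \eqref{joint}.

\begin{prop}\label{W}
For $Y\in\cS$, the exponent $\sigma(Y)$ of the sequence $Y_n(x)$ does not depend on $x$, and the corresponding estimate \eqref{bound} is locally uniform in $x$. The spaces $W^\sigma=\{Y:\sigma(Y)\ge\sigma\}$ are invariant under the monodromy around $0$ and form a filtration with total $-\deg\beta$.
\end{prop}
\begin{proof}
By Lemma \ref{PK}, the values at $n_0$ of the solutions of the recurrence with exponent at least $\sigma$ form a holomorphic subbundle of $\C^r$ over $\C\setminus(\Sigma\cup\{0\})$. Let $u_n(x)$ be the solution generated by a local section. By \eqref{compat}, $\partial u_n-\Omega u_n$ is again a solution of the recurrence, and by Cauchy's estimate its exponent is at least $\sigma$. The subbundle is thus preserved by $\partial-\Omega(n_0,x)$.

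The Riemann surface of the logarithm remains connected when the points above $\Sigma$ are removed. On this set, the subbundle therefore consists of the values of a fixed subspace $W^\sigma\subset\cS$, whose elements satisfy \eqref{bound} locally uniformly. By the maximum principle, they also do so near the points above $\Sigma$. At such a point, the filtration $W$ is contained in the filtration by the exponent. Both have total $-\deg\beta$ by \eqref{compat}, so they are equal. Invariance under monodromy follows because the exponent is the same on all sheets.
\end{proof}

\subsection{Order at the origin}

By (S1), (S2), Lemma \ref{ode} and (T4), the entries of $Y_n$ are linear combinations of functions $x^\mu(\ln x)^lF(x)$, with $F$ an $E$-function. Since $B$ is single-valued, there is an integer $N\ge1$, independent of $n$ and $Y$, such that only terms $x^\mu(\ln x)^l$ with $N\mu\in\Z$ and $l<r$ occur in their expansions. We denote the smallest $\mu$ that occurs by $\ord Y_n$.

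\begin{lem}\label{V}
For every non-zero $Y\in\cS$ there is $s(Y)\in\Q$ with $\ord Y_n=s(Y)n+\BO(1)$. The filtration $V^\sigma=\{Y:s(Y)\ge\sigma\}\cup\{0\}$ has total $\kappa$. If $n_0$ is large, then $V^\sigma$ has a basis for which the expansions of $Y_{n_0}$ have rational coefficients.
\end{lem}
\begin{proof}
By Proposition \ref{system}, $\ord Y_{n+1}-\ord Y_n$ is bounded. The cyclic vector lemma for differential systems gives a row $\lambda$ over $\Q(n,x)$ that turns $\partial Y=\Omega Y$ into an equivalent scalar equation of order $r$ for $\lambda Y$. For large $n$, this equation is regular singular at $0$, and $\ord\lambda Y_n=\ord Y_n+\BO(1)$. Let $\mu_1(n),\dots,\mu_r(n)$ be the roots of its indicial polynomial. They are algebraic functions of $n$ that are $\BO(n)$ and take values in $\frac1N\Z$ at the large integers. Their second differences tend to $0$ and thus eventually vanish. Hence $\mu_i(n)=s_in+c_i$ with $s_i,c_i\in\Q$.

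By Frobenius' method, $\ord\lambda Y_n$ is one of the $\mu_i(n)$, and for large $n$ the space
$$V_n^\sigma=\Big\{Y\in\cS:\ord\lambda Y_n\ge\min_{s_i\ge\sigma}\mu_i(n)\Big\}$$
has dimension $\#\{i:s_i\ge\sigma\}$. The order changes by a bounded amount from $n$ to $n+1$, while roots with different $s_i$ drift apart. So $V_n^\sigma\subset V_{n+1}^\sigma$ for large $n$, with equality by the dimensions. This proves the first claim and shows that $V^\sigma=V_n^\sigma$.

The Wronskian of the scalar equation has order $\sum_i\mu_i(n)-r(r-1)/2$. By \eqref{compat} this order is also $\kappa n+\BO(1)$, so $\sum_is_i=\kappa$. Finally, applying a $\Q$-linear map $\C\to\Q$ to the coefficients of $Y_{n_0}$ preserves both the differential equation and the condition that defines $V_{n_0}^\sigma$. This gives the rational basis.
\end{proof}

The following lemma links the two filtrations. It says that the coefficient of $x^\mu$ has the size of $1/\Gamma(\mu+1)$ near the lower edge of every solution, and not only for the polynomials that we started from.

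\begin{lem}\label{edge}
Let $Y\ne0$ and $s=s(Y)$, and write $y_n=\sum_{\mu,l}y_l(n,\mu)x^\mu(\ln x)^l$. For all $c\in\Q$ and all $l$, we have $y_l(n,sn+c)=\BO(C^nn!^{-s})$. For at least one pair $(c,l)$, this sequence has exponent exactly $s$.
\end{lem}
\begin{proof}
Multiplying $A_n$ and $Y_n$ by $x^{en}/(en)!$, with $e$ a positive integer, replaces $g(n,m)$ by $\binom m{en}g(n,m-en)$. The result is again of Laguerre type, as in the proof of Proposition \ref{sums}. Properties (S1) and (S2) are preserved, and $s$ and all exponents increase by $e$. We may thus assume that $s>0$.

Put $g_l(n,\mu)=\Gamma(\mu+1)y_l(n,\mu)$ for $\mu>-1$. The operators $\partial$ and $\theta$ replace $g_l(n,\mu)$ by
$$g_l(n,\mu+1)+\frac{l+1}{\mu+1}g_{l+1}(n,\mu+1)\quad\text{and}\quad\mu g_l(n,\mu)+(l+1)g_{l+1}(n,\mu)$$
respectively. By (S1), $y$ satisfies \eqref{slanted} for large $n$. We compare the coefficients of $x^{sn+c-h}(\ln x)^l$. The factor $\theta+h-sn-c$ then contributes only terms with a higher power of the logarithm. For the sequences $u_{c,l}(n)=g_l(n,sn+c)$ we obtain
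\begin{equation}\label{tri}
\sum_{i=0}^Jp_i(n)u_{c,l}(n+ai)=\sum_{l'>l}\sum_{c',j}f_{c',l',j}(n)u_{c',l'}(n+j),
\end{equation}
where the sum is finite and the $f_{c',l',j}$ grow at most polynomially. Since $p_J$ has maximal degree, downward induction on $l$ gives $u_{c,l}(n)=\BO(C^n)$. With Stirling's formula this is the first claim.

By (S2) and Lemma \ref{V}, we have $\ord y_n=sn+\BO(1)$ for infinitely many $n$, so some $u_{c,l}$ is not eventually zero. Take such a pair with $l$ maximal. The right hand side of \eqref{tri} then vanishes for large $n$. On some residue class modulo $a$, $u_{c,l}$ is a non-zero solution of a recurrence whose first and last coefficients have maximal degree. By the proof of Lemma \ref{PK} its exponent is $0$, which gives the second claim.
\end{proof}

\begin{thm}\label{equal}
For every non-zero $Y\in\cS$ and every $x\ne0$, the exponent of the sequence $Y_n(x)$ is equal to $\lim_{n\to\infty}(\ord Y_n)/n$. Equivalently, $W^\sigma=V^\sigma$ for all $\sigma$.
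\end{thm}
\begin{proof}
Let $Y\in W^\sigma$ be non-zero and write
$$y_n(x)=\sum_{j<N}\sum_{l<r}x^{j/N}(\ln x)^lf_{n,j,l}(x),$$
with $f_{n,j,l}$ holomorphic in $\C\setminus\{0\}$. On $|x|=1$, the $f_{n,j,l}$ are recovered from the values $y_n(e^{2\pi ih}x)$, $0\le h<Nr$, by inverting a confluent Vandermonde matrix that does not depend on $n$. Proposition \ref{W} and Cauchy's estimate show that $y_l(n,\mu)=\BO(C^nn!^{-\sigma})$, uniformly in $\mu$. The second claim of Lemma \ref{edge} now gives $s(Y)\ge\sigma$. Hence $W^\sigma\subset V^\sigma$.

It remains to show that the total $-\deg\beta$ of $W$ is at least the total $\kappa$ of $V$. Take a basis adapted to $V$, with values $s_1,\dots,s_r$ of $s$, and let $\Phi_n(x)$ be its determinant. By \eqref{compat},
$$\Phi_n(x)=\beta(n_0)\cdots\beta(n-1)\,x^{\kappa(n-n_0)}\Phi_{n_0}(x).$$
For suitable $c$ and $l$, the coefficient of $x^{\kappa n+c}(\ln x)^l$ in $\Phi_n$ thus has exponent $-\deg\beta$. The $i$-th column has order $s_in+\BO(1)$, and $\sum_is_i=\kappa$. So this coefficient is a sum of boundedly many products in which the $i$-th factor is a coefficient of the $i$-th column with $\mu=s_in+\BO(1)$. By (S2) and the first claim of Lemma \ref{edge}, it is $\BO(C^nn!^{-\kappa})$. Hence $-\deg\beta\ge\kappa$.
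\end{proof}

\subsection{Connection to $E$-functions}

In what follows, all $E$-functions have rational coefficients, unless stated otherwise. By Proposition \ref{W}, the space $W^\sigma(x)=\{Y_{n_0}(x):Y\in W^\sigma\}\subset\C^r$ depends only on the point $x\in\C\setminus\{0\}$ and not on the sheet.

\begin{cor}\label{span}
There are finitely many vectors of $E$-functions whose values span $W^\sigma(x)$ for every $x\ne0$.
\end{cor}
\begin{proof}
Assume that $W^\sigma\neq0$. By Theorem \ref{equal} and Lemma \ref{V}, it has a basis with rational expansions at $n_0$. The entries of the exterior product of this basis are linear combinations of functions $x^\mu(\ln x)^lF(x)$ as in (T4). This product is an eigenvector of the monodromy, so it equals $x^\mu\vec F(x)$ for a single $\mu$ and a vector $\vec F$ of power series.

The entries of $\vec F$ have rational coefficients and are complex linear combinations of $E$-functions with algebraic coefficients. Applying a $\overline\Q$-linear projection $\C\to\overline\Q$ shows that they are $E$-functions. For $x\ne0$, the vector $\vec F(x)$ is non-zero and gives the Pl\"ucker coordinates of $W^\sigma(x)$. Its contractions with the coordinate forms of degree $\dim W^\sigma-1$ span this space.
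\end{proof}

We can now describe all the linear forms in $A^{(1)}_n(x),\dots,A_n^{(k)}(x)$ that are factorially small. Put
$$K_\sigma(x)=\Big\{\vec\xi\in\C^k:\sum_{i=1}^k\xi_iA_n^{(i)}(x)=\BO(C^nn!^{-\sigma})\text{ for some }C\Big\}.$$

\begin{thm}\label{main}
Let $A^{(1)},\dots,A^{(k)}$ be families of Laguerre type.
\begin{itemize}
\item[(a)] For every rational $\alpha\ne0$ and every $\sigma$, the space $K_\sigma(\alpha)$ has a basis with coordinates in $\E$.
\item[(b)] There is a closed discrete set $Z\subset\C$, containing only finitely many algebraic numbers, with the following property. For every $\sigma$ there are vectors of $E$-functions whose values form a basis of $K_\sigma(x)$ for all $x\notin Z$.
\end{itemize}
\end{thm}
\begin{proof}
Let $\cN(x)\subset\C^r$ consist of the values at $n_0$ of the solutions of $u_{n+1}=B(n,x)u_n$ for which $\ell(n,x)u_n$ is eventually zero. By (S3), Lemma \ref{strict} and Proposition \ref{W},
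\begin{equation}\label{K}
K_\sigma(x)=\Big\{\vec\xi:\sum_i\xi_iY^{(i)}_{n_0}(x)\in\cN(x)+W^\sigma(x)\Big\},\qquad x\ne0.
\end{equation}
For rational $\alpha$, the vectors $Y^{(i)}_{n_0}(\alpha)$ and the space $\cN(\alpha)$ are defined over $\Q$. The space $W^\sigma(\alpha)$ is defined over $\E$ by Corollary \ref{span}, because $F(\alpha x)$ is an $E$-function whenever $F(x)$ is. This proves (a).

For (b), form the rows $\ell_j$ and the index $r'$ from the proof of Lemma \ref{strict} over $\Q(n,x)$. Choose a non-zero maximal minor $D(n,x)$ of $\ell_0,\dots,\ell_{r'-1}$. By Cramer's rule, $D\ell_{r'}$ is an $\cR$-linear combination of these rows. For all but finitely many $x$, the function $D(\cdot,x)$ is non-zero, and then $\dim\cN(x)=r-r'$.

We may assume that $D(n,\cdot)\ne0$ for all integers $n\ge n_0$. Let $v_1,\dots,v_{r-r'}\in\Q[x]^r$ be a basis of the common kernel of the rows $\ell_j(n_0,x)$, $j<r'$. For the solution generated by any $v_i$, we have $\ell u=0$ for all $n\ge n_0$, identically in $x$. So the $v_i(x)$ span $\cN(x)$ for all but finitely many $x$.

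By \eqref{K}, $K_\sigma(x)$ is then a coordinate projection of the kernel of a matrix of $E$-functions, and only finitely many matrices occur as $\sigma$ varies. Gaussian elimination commutes with evaluation outside the zeros of finitely many non-zero $E$-functions. Each of these has finitely many algebraic zeros by the Siegel--Shidlovskii theorem, see \cite[Corollary 1.4]{Beukers}.
\end{proof}

\section{Rational approximants}

In this section, $P$ and $Q$ are families of Laguerre type. By Proposition \ref{sums}, everything that we prove for $P_n(1)/Q_n(1)$ holds for quotients of hypergeometric sums.

\subsection{Speed of convergence}

Fix a rational $\alpha\ne0$, put $p_n=P_n(\alpha)$ and $q_n=Q_n(\alpha)$, and suppose that $q_n\ne0$ for large $n$ and that $p_n/q_n\to\xi$.

\begin{thm}\label{limit}
If $\xi\notin\E$, there is a $c>0$ such that
\begin{equation}\label{lower}
|q_n\xi-p_n|\ge c^nn!^{-\sigma(q)},\qquad\Big|\xi-\frac{p_n}{q_n}\Big|\ge c^n,
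\end{equation}
along a sequence of $n$ with bounded gaps. Conversely, every $\xi\in\E$ has approximants $P_n(1)/Q_n(1)$ of Laguerre type with error $\BO(C^n/n!)$.

In particular, if $|\xi-p_n/q_n|^{1/n}\to0$, then $\xi\in\E$, and $\xi$ is rational or transcendental.
\end{thm}
\begin{proof}
The sequence $q\xi-p$ is $o(q)$, so its exponent is at least $\sigma(q)$. Suppose that it is larger. For $\sigma$ slightly above $\sigma(q)$, the space $K_\sigma(\alpha)$ of the pair $(P,Q)$ contains $(-1,\xi)$ but not $(0,1)$. It is thus the line through $(-1,\xi)$, and $\xi\in\E$ by Theorem \ref{main}. If $\xi\notin\E$, the two exponents are therefore equal, and \eqref{lower} follows from \eqref{window}.

For the converse, let $\xi=F_1(1)/F_2(1)$ and take for $P_n$ and $Q_n$ the Taylor polynomials of degree $n$ of $F_1$ and $F_2$.

Finally, suppose that this $\xi$ is algebraic. By \cite[Proposition 4.1]{Beukers}, $(\xi F_2-F_1)/(x-1)$ is an $E$-function with algebraic coefficients, so all its Galois conjugates are entire. Hence $\xi'F_2(1)=F_1(1)$ for every conjugate $\xi'$ of $\xi$, which means that $\xi\in\Q$.
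\end{proof}

The converse is a statement about the full class of Definition \ref{def}, and the equivalence announced in the introduction is meant in this sense. The Taylor polynomials of a general $E$-function need not be hypergeometric sums in the narrow sense of Proposition \ref{sums}.

\subsection{Quality}

To obtain integers, one multiplies by a factorial and by a factor of geometric size, such as $n!\operatorname{lcm}(1,\dots,n)$ for \eqref{WVA}. We call $\Lambda_n=\lfloor dn\rfloor!\,D_n$ an \emph{admissible multiplier} if $d\in\Q_{\ge0}$ and $D_n\le C^{n+1}$ is a positive common denominator of all $\lfloor dj\rfloor!\,p_j$ and $\lfloor dj\rfloor!\,q_j$ with $j\le n$. Such multipliers always exist, and $d$ may be taken as small as the arithmetic of the sequences allows. The quality $\tau(n)$ is computed with the denominator $\Lambda_nq_n$.

\begin{thm}\label{apery}
Suppose that $\xi\notin\E\cup\G$. For every admissible multiplier there is an $\varepsilon>0$ such that
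$$|\Lambda_n(q_n\xi-p_n)|\ge n!^{\varepsilon},\qquad\tau(n)\le\frac C{\ln n},$$
along a sequence of $n$ with bounded gaps. In particular, the integer linear forms can tend to $0$ only if $\xi\in\E\cup\G$.
\end{thm}
\begin{proof}
Suppose that $d\le\sigma(q)$. The sequences $\lfloor dn\rfloor!\,p_n$ and $\lfloor dn\rfloor!\,q_n$ then grow at most geometrically, as do their common denominators, and they satisfy linear recurrences with polynomial coefficients. They are thus the Taylor coefficients of two $G$-functions. By \cite[Theorem 2]{FR}, the limit of a quotient of two such sequences lies in $\G$, contrary to the assumption.

So $d>\sigma(q)$. For the $n$ in \eqref{lower} that are large enough,
$$|\Lambda_nq_n|\ge|\Lambda_n(q_n\xi-p_n)|\ge c^nn!^{d-\sigma(q)}.$$
Together with the second inequality in \eqref{lower}, this gives both estimates.
\end{proof}

\subsection{Euler's constant and the exponential integral}

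The constructions in \cite{Riv,WVA} approximate a function of $x$, and denominators are cleared at the level of the polynomials. In this setting, the arithmetic assumption on the limit can be replaced by an analytic one.

\begin{thm}\label{family}
Suppose that $P_n(x)/Q_n(x)\to F(x)$ for all $x$ in an open interval $I\subset(0,\infty)$, where $F$ is continuous and is not the restriction of a meromorphic function on $\C$. Let $\Lambda_n$ be any positive rational numbers with $\Lambda_nP_n,\Lambda_nQ_n\in\Z[x]$. For all but finitely many rational $\alpha\in I$, there are $c,\varepsilon>0$ such that
$$\Big|F(\alpha)-\frac{P_n(\alpha)}{Q_n(\alpha)}\Big|\ge c^n,\qquad\Lambda_n|Q_n(\alpha)F(\alpha)-P_n(\alpha)|\ge n!^\varepsilon,$$
for a set of $n$ of positive lower density.
\end{thm}
\begin{proof}
Apply Theorem \ref{main}(b) to $(P,Q)$, and let $\sigma_0$ be the largest $\sigma$ with $K_\sigma(x)=\C^2$ for $x\notin Z$. For $x\in I\setminus Z$ we have $P_n(x)=\BO(Q_n(x))$, so $Q_n(x)$ has exponent $\sigma_0$.

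Suppose that $K_\sigma(x)$ is a line for some $\sigma>\sigma_0$, spanned by $(F_1(x),F_2(x))$ with $E$-functions $F_1,F_2$. For $x\in I\setminus Z$, the expression $F_1P_n/Q_n+F_2$ then tends to $0$ along a subsequence. Hence $F_1F+F_2=0$ on $I$, and $F=-F_2/F_1$ is meromorphic, which is excluded. It follows that $Q_n(\alpha)F(\alpha)-P_n(\alpha)$ has exponent $\sigma_0$ for all $\alpha\in I\setminus Z$. By \eqref{window}, the bounds \eqref{lower} hold along a sequence with bounded gaps. It remains to show that, for some $\eta>0$,
\begin{equation}\label{mult}
\Lambda_n\ge C^{-n}n!^{\sigma_0+\eta}
\end{equation}
outside a set of density zero.

Let $m_n^-$ and $m_n^+$ be the smallest and largest $m$ with $g(n,m)\ne0$, where $g$ is the coefficient vector of $(P,Q)$. On a suitable small disk, the decomposition of $Y_{n_0}^{(i)}(x)$ in \eqref{K} with $\sigma=\sigma_0$ can be chosen holomorphic. So $P_n$ and $Q_n$ are $\BO(C^nn!^{-\sigma_0})$ uniformly on this disk. By (S2) and Cauchy's estimate, $Y^{(1)},Y^{(2)}\in W^{\sigma_0}$, and Theorem \ref{equal} gives $m_n^-\ge\sigma_0n-\BO(1)$.

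From \eqref{vertical} we get $a_0(n,m_n^+)=0$ and $a_I(n,m_n^--I)=0$. The integers $m_n^\pm$ are therefore values of finitely many real algebraic functions of $n$ that are $\BO(n)$. If such a function is not linear, its second derivative is eventually non-zero and tends to $0$. By taking second divided differences, we see that it takes integer values at no more than two integers in each distant interval of a given length. So outside a set of density zero, $m_n^\pm$ are given by finitely many linear functions. The width $m_n^+-m_n^-$ is then either bounded or at least $\eta n$, with a fixed $\eta>0$.

If the width were bounded for infinitely many $n$, then $F$ would be a pointwise limit of rational functions of bounded degree. After normalizing their coefficients and passing to a subsequence, we would find that $F$ is rational. Hence $m_n^+\ge(\sigma_0+\eta)n-\BO(1)$ outside a set of density zero. The vector $\Lambda_ng(n,m_n^+)/m_n^+!$ is non-zero and has integer entries, and this gives \eqref{mult}.
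\end{proof}

The function $\gamma+\ln x$ has a branch point at $0$. So does $e^xE_{\nu+1}(x)$, except in the degenerate cases $\nu\in\Z_{\le-1}$ that were also left out in \cite{VAW}. Clearing the denominator of $\alpha$ only makes the linear forms larger, so we obtain the following.

\begin{cor}\label{euler}
Suppose that $P_n/Q_n$ converges on an open interval $I\subset(0,\infty)$ to $\gamma+\ln x$, or to $e^xE_{\nu+1}(x)$ with $\nu\notin\Z_{\le-1}$. For all but finitely many rational $\alpha\in I$, the integer linear forms obtained from $\Lambda_nP_n,\Lambda_nQ_n\in\Z[x]$ are factorially large, and $\tau(n)=\BO(1/\ln n)$, on a set of $n$ of positive lower density.
\end{cor}

\section{Related approximation problems}

Theorem \ref{equal} explains the difference between $e$ and $\gamma$. The remainder in the diagonal Pad\'e approximation of $e^x$ has order $2n+1$ at the origin, and the approximants gain a factor $n!^2$ at every point. The polynomials \eqref{WVA} satisfy
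$$\theta^4y=x(\theta-n)^2(\theta+n+1)y,$$
and all four local exponents at the origin are $0$. Adding weights raises the order of this equation. It cannot create the gap that is needed, because a quotient of polynomials cannot have high contact with $\ln x$ at $x=0$. In contrast, the combination $\gamma+\delta/e=\sum_{m\ge1}(-1)^{m-1}/(m\cdot m!)$ lies in $\E$, which also shows that $\gamma\in\E$ if and only if $\delta\in\E$.
\medbreak

Several approaches to $\gamma$ and $\delta$ are not ruled out by our results. We have not bounded common divisors of the numerator and denominator beyond those removed by the multipliers in Section 4. This does not affect Theorems \ref{main} and \ref{limit}. The lower bounds hold on sets of positive lower density and not for every $n$. The point $x=1$ could be exceptional in Corollary \ref{euler} for a particular family, in which case Theorem \ref{apery} still applies. Finally, methods that are not based on one sequence of linear forms, such as those that use Hankel determinants of growing size, fall outside Definition \ref{def}.

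\end{document}
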